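\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{defnt}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remk}{Remark}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Lie Bracket Approximation of Nonsmooth Extremum Seeking Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lie bracket approximation derives the practical stability of a rapidly oscillating input-affine system from the stability of a simpler system. In this paper, the method is extended from twice differentiable to arbitrary locally Lipschitz vector fields. We determine a differential inclusion which captures the limiting trajectories, show that it is optimal, and prove that its asymptotic stability implies practical asymptotic stability. In general, this inclusion is larger than the Filippov regularization of the classical Lie bracket system. We give a condition on the inputs which is necessary and sufficient for the Filippov system to be a valid approximation. For two periodic inputs, it says that a winding number does not change sign. It fails for every periodic input whose matrix of bracket coefficients has rank above two, but every such matrix is realized by an explicit input which satisfies it. The same condition decides whether a standard multi-agent extremum seeking scheme maximizes every coercive, locally Lipschitz potential without spurious critical points.
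\end{abstract}
\end{frontmatter}

\section{Introduction}
Many quantities that one would like to optimize from measurements are not differentiable. The distance to a target has a kink at the target, and worst-case costs have kinks along whole surfaces. Extremum seeking feedback uses no derivatives, but its analysis does. D\"urr, Stankovi\'c, Ebenbauer and Johansson \cite{DSEJ}, building on \cite{KJ,SL,MA}, proved that an oscillating input-affine system is practically asymptotically stable if its Lie bracket system is asymptotically stable. They assume $C^2$ vector fields and periodic inputs.

The Lie bracket system is defined almost everywhere as soon as the vector fields are locally Lipschitz. It is natural to ask whether the theorem remains true in this generality, with solutions in the sense of Filippov \cite{Fil}. The answer depends on the inputs, and we determine exactly how. We make three contributions.

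First, we prove the approximation and stability theorems for locally Lipschitz vector fields and for a class of inputs which contains the periodic and the continuous almost periodic ones with bounded primitive. The limit is a differential inclusion, and we show that it is optimal. The theorems of \cite{DSEJ} are special cases. Earlier extensions allow vector fields which are nonsmooth at one point \cite{SK}, or hybrid systems whose large oscillating part has a Lipschitz derivative \cite{AP}. The closest work is \cite{AES}, where a lexicographic Lie bracket is used for periodic systems with lexicographically smooth data, a proper subclass of the Lipschitz ones. Set-valued brackets of Lipschitz vector fields, and the commutator formula for their flows, are due to Rampazzo and Sussmann \cite{RS}.

Second, we characterize the inputs for which the Filippov system is a valid approximation. We call them \emph{coherent}. For every other input, the Filippov version of the stability theorem is false. The usual multi-frequency sinusoids are not coherent, and no periodic input is coherent if its coefficient matrix has rank above two. On the other hand, every Lie bracket system can be generated by a coherent input. To our knowledge, no necessary condition of this kind was known.

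Third, we apply these results to the multi-agent scheme of \cite{DSEJ}. It works for all locally Lipschitz potentials of a natural class if and only if its input is coherent. Sufficient conditions are known for related schemes. Suttner \cite{Sut} treats Lipschitz maps by a Lie bracket method with random directions. Williams \cite{Wil} shows that classical extremum seeking with incommensurate frequencies and matched demodulation follows the gradient of a smoothed Lipschitz map, and points out that periodic perturbations are an obstacle to this. The divergence theorem is used to obtain smoothed gradients in \cite{FKM,SED}. Our coherent input combines this last idea with a deterministic version of the random directions of \cite{Sut}.

\subsection{Organization}
Section 2 explains why the shape of the inputs matters. Section 3 contains the general theorems, and Section 4 treats extremum seeking. Sections 5 to 7 give a discussion, examples and a conclusion. The theorems of Section 3 are proved in the appendices.

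\subsection{Notation}
We write $\B$ for the closed Euclidean unit ball, $\mathcal H^r$ for Hausdorff measure, $\partial F$ for Clarke's generalized gradient \cite{Cla}, and $\eps:=\omega^{-1/2}$. Constants $C$ may change from line to line and do not depend on $\omega$ or on time. We identify $\C^N$ with $\R^{2N}$. The imaginary unit is $\ii$, a dot denotes the real inner product, and $J$ is the block diagonal matrix with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$.

Let $\mathcal W_n$ be the Euclidean space of arrays $\beta=(\beta_{ij})_{1\le i<j\le m}$ with $\beta_{ij}\in\R^n$. For a skew-symmetric matrix $a$, let $\langle\beta,a\rangle:=\sum_{i<j}\beta_{ij}a_{ij}$, and let $\xi\wedge v:=\xi v^\top-v\xi^\top$. A \emph{form} is a map $\Phi:\R^m\to\R^{n\times m}$ with columns $\Phi_j$. It is \emph{scalar} if $n=1$. We set $\curl\Phi:=(\partial_i\Phi_j-\partial_j\Phi_i)_{i<j}\in\mathcal W_n$. The Lie bracket is $[f,g]:=\frac{\partial g}{\partial x}f-\frac{\partial f}{\partial x}g$.

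\section{Main Idea}
Consider the system
\[
\dot y=\sqrt\omega\,u(\omega t),\qquad \dot\zeta=\sqrt\omega\,\varphi(y)u(\omega t)
\]
with $y\in\R^2$, $\zeta\in\R$ and a periodic input with zero mean. The bracket of its two vector fields is $(0,\curl\varphi)$. In one period, $y$ runs through a small loop. By Green's formula, $\zeta$ changes by the integral of $\curl\varphi$, weighted with the winding number of this loop.

If $\curl\varphi$ is continuous, it is almost constant on the loop, and only the total signed area matters. This is the classical coefficient of the Lie bracket. If $\curl\varphi$ is merely bounded, each part of the loop can see a different value. For a circle, all weights have the same sign, so the result is a multiple of a convex combination of nearby brackets, as Filippov's definition requires. For a figure eight this fails. Take $u(\theta)=(\cos\theta,2\cos2\theta)^\top$, $\varphi(y)=(0,|y_1|)$ and $y(0)=0$. The signed area is zero, so the Lie bracket system is $\dot z=0$. However,
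\[
\dot\zeta=2|\sin\omega t|\cos2\omega t
\]
has the mean value $-4/(3\pi)$ for every $\omega$.

Thus the signed areas must be replaced by the functional which integrates a form along the path of the inputs. We express both the limit system and the condition for Filippov's system in terms of this functional.

\section{Lie Bracket Approximation for Lipschitz Input-Affine Systems}
We study the system
\begin{equation}\label{sys}
\dot x=b_0(t,x)+\sqrt\omega\,B(t,x)u(t,\omega t),\qquad B=[b_1,\dots,b_m],
\end{equation}
with $x\in\R^n$ and $u=(u_1,\dots,u_m)^\top$.

\subsection{Practical Stability}
Let $\mathcal S\subset\R^n$ be compact, let $d$ be the distance to $\mathcal S$, and let $\delta_0\in(0,\infty]$.

\begin{defnt}\label{def:uas}
Let $\mathcal Z$ be a family of curves on compact intervals, for instance all solutions of a differential inclusion. The set $\mathcal S$ is \textbf{uniformly asymptotically stable} for $\mathcal Z$ with radius $\delta_0$ if there is a $\vartheta\in\mathcal{KL}$ such that $d(z(t))\le\vartheta(d(z(t_0)),t-t_0)$ for all $z:[t_0,t_1]\to\R^n$ in $\mathcal Z$ with $d(z(t_0))<\delta_0$. If $\delta_0=\infty$, we say \textbf{globally}.
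\end{defnt}

\begin{defnt}\label{def:puas}
The set $\mathcal S$ is \textbf{practically uniformly asymptotically stable} for \eqref{sys} with radius $\delta_0$ if there is a $\vartheta\in\mathcal{KL}$ with the following property. For all $\delta\in(0,\delta_0)$ and $\eta>0$ there is an $\omega_0$ such that, for $\omega>\omega_0$ and $t_0\in\R$, every solution with $d(x(t_0))\le\delta$ exists on $[t_0,\infty)$ and satisfies
\[
d(x(t))\le\vartheta(d(x(t_0)),t-t_0)+\eta .
\]
If $\delta_0=\infty$, we say \textbf{semi-globally}.
\end{defnt}

This estimate implies the corresponding properties in Definitions 1--5 of \cite{DSEJ}. For counterexamples we also use a weaker notion. The set $\mathcal S$ is \textbf{practically stable} if for every $\eta>0$ there are $\delta>0$ and $\omega_0$ such that $\omega>\omega_0$ and $d(x(t_0))<\delta$ imply $d(x(t))<\eta$ for all $t\ge t_0$.

\subsection{Lie Bracket Approximation}
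Let $U(t,\theta):=\int_0^\theta u(t,s)\,ds$. Our assumptions are the following.
\begin{enumerate}
\item[A1] The fields $b_0,\dots,b_m$ are bounded and Lipschitz on $\R\times\mathcal C$ for every compact $\mathcal C\subset\R^n$.
\item[A2] The input $u$ is measurable in $\theta$. Both $u$ and $U$ are bounded, and they are Lipschitz in $t$ uniformly in $\theta$. We fix $R\ge1$ with $|U|\le R$.
\item[A3] For every continuous scalar form $\varphi$, the mean
\[
\mu_t(\varphi):=\lim_{T\to\infty}\frac1T\int_s^{s+T}\varphi(U(t,\theta))\,u(t,\theta)\,d\theta
\]
exists uniformly in $s,t\in\R$.
\item[A4] Either (a) the $b_i$ and $u$ are periodic in $t$ with a common period, or (b) the brackets $[b_i,b_j]$, $i,j\ge1$, agree for each $t$ almost everywhere with functions which are locally Lipschitz in $x$, uniformly in $t$.
\end{enumerate}

\begin{remk}
The assumptions of \cite{DSEJ} imply A1--A3 and A4(b). Case (a) contains all time-invariant systems and requires no differentiability. Section 6 shows that A4 cannot be omitted, and that the Lipschitz condition in A1 cannot be replaced by a H\"older condition.
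\end{remk}

We apply $\mu_t$ to forms row by row, and we drop $t$ if $u$ does not depend on it. Let $\nu_{ij}(t)$ be the mean of $U_iu_j$; this is $\nu_{ji}$ in \cite{DSEJ}. The matrix $\nu(t)$ is skew-symmetric because $U$ is bounded. For each $t$, the array $\beta(t,x):=([b_i,b_j](t,x))_{i<j}$ exists for almost all $x$. Its Filippov regularization is the compact convex set
\[
\mathcal B(t,x):=\bigcap_{\gamma>0}\ \bigcap_{\mathcal N\text{ null}}\overline{\mathrm{co}}\ \beta\bigl(t,(x+\gamma\B)\setminus\mathcal N\bigr).
\]
The \emph{Filippov Lie bracket system} is
\begin{equation}\label{fil}
\dot z\in b_0(t,z)+\langle\mathcal B(t,z),\nu(t)\rangle .
\end{equation}
For a nonempty compact convex set $K\subset\mathcal W_n$ and $0<\delta\le1/R$, define
\[
M_t^\delta(K):=\overline{\{\mu_t(\Phi):\ \Phi\in C^\infty,\ \curl\Phi(\xi)\in K+\delta\B\text{ for }|\xi|\le1/\delta\}}
\]
and $M_t(K):=\bigcap_\delta M_t^\delta(K)$. The \emph{Lie bracket inclusion} is
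\begin{equation}\label{inc}
\dot z\in b_0(t,z)+M_t(\mathcal B(t,z)).
\end{equation}
By Lemma \ref{lem:cone}, the sets $M^\delta_t(K)$ are compact and convex, and
\begin{equation}\label{sandwich}
\langle K,\nu(t)\rangle\subseteq M_t(K)\subseteq\langle\beta,\nu(t)\rangle+\tfrac12\sup(|U||u|)\,\mathrm{diam}(K)\,\B
\end{equation}
for every $\beta\in K$. So \eqref{inc} contains \eqref{fil}, and both reduce to the classical Lie bracket system wherever the brackets are continuous in $x$.

\begin{thm}\label{thm:approx}
Let A1--A4 hold. For every compact $\mathcal C\subset\R^n$ and all $D,t_f>0$ there is an $\omega_0$ with the following property. If $\omega>\omega_0$ and $x:[t_0,t_1]\to\mathcal C$ solves \eqref{sys} with $t_1-t_0\le t_f$, then there is a solution $z$ of \eqref{inc} with $|x(t)-z(t)|<D$ on $[t_0,t_1]$. Under A4(b), one can take $z(t_0)=x(t_0)$.
\end{thm}

\begin{thm}\label{thm:stab}
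Let A1--A4 hold. If $\mathcal S$ is uniformly asymptotically stable for \eqref{inc} with radius $\delta_0\in(0,\infty]$, then it is practically uniformly asymptotically stable for \eqref{sys} with the same radius.
\end{thm}

The next theorem shows that no velocity can be discarded from $M(K)$ if one knows only the approximate range $K$ of the brackets.

\begin{thm}\label{thm:opt}
Let $u=u(\theta)$ satisfy A2 and A3. Let $K\subset\mathcal W_n$ be compact and convex, $v\in M(K)$ and $\eta>0$. Then there are Lipschitz vector fields $b_1,\dots,b_m$ on $\R^m\times\R^n$ with $\mathcal B(x)\subseteq\{0\}\times(K+\eta\B)$ for all $x$, such that \eqref{sys} with $b_0=0$ has solutions converging locally uniformly to $t\mapsto(0,tv')$ as $\omega\to\infty$, where $|v'-v|<\eta$.
\end{thm}

The proofs are given in \ref{app:approx}, \ref{app:stab} and \ref{app:opt}.

\subsection{Coherent Inputs}
In this subsection, $u=u(\theta)$ satisfies A2 and A3.

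\begin{defnt}
The input $u$ is \textbf{coherent} if there is a compactly supported probability measure $\rho$ on $\R^m$ such that, for all smooth scalar forms $\varphi$,
\begin{equation}\label{coh}
\mu(\varphi)=\int\langle\curl\varphi,\nu\rangle\,d\rho .
\end{equation}
\end{defnt}

\begin{thm}\label{thm:iff}
The following statements are equivalent.
\begin{enumerate}[(a)]
\item The input $u$ is coherent.
\item $M(K)=\langle K,\nu\rangle$ for all $n$ and all compact convex $K\subset\mathcal W_n$.
\item For all $n$ and all time-invariant, locally Lipschitz $b_0,\dots,b_m$, Theorems \ref{thm:approx} and \ref{thm:stab} hold with \eqref{fil} in place of \eqref{inc}.
\item For all such fields, every compact set which is globally uniformly asymptotically stable for \eqref{fil} is practically stable for \eqref{sys}.
\end{enumerate}
\end{thm}

By (b), the systems \eqref{fil} and \eqref{inc} also coincide in the time-varying case if every $u(t,\cdot)$ is coherent. It remains to decide which inputs are coherent.

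\begin{thm}\label{thm:class}
\begin{enumerate}[(a)]
\item Let $m=2$ and let $u$ be $T$-periodic. Let $W(\xi)$ be the winding number of $U|_{[0,T]}$ around $\xi$, and let $\nu^\pm:=\frac1T\int\max\{\pm W,0\}\,d\xi$. Then $M(K)=\nu^+K-\nu^-K$. The input is coherent if and only if $W$ does not change sign.
\item If $u$ is coherent and $\nu$ has rank $r>0$, then the closure $\Gamma$ of $U(\R)$ satisfies $\mathcal H^{r-1}(\Gamma)>0$. In particular, no periodic input with $r>2$ is coherent. Neither is $(A_j\ee^{\ii\lambda_j\theta})_{j=1}^N$ with $N\ge2$, $A_j\neq0$ and distinct $\lambda_j>0$.
\item Every skew-symmetric matrix is the matrix $\nu$ of a coherent input. For $\nu=J/2$ on $\C^N$, one can take
\begin{equation}\label{dither}
u(\theta)=\sqrt N\,\ee^{\ii\theta}w_l,\qquad 2\pi l\le\theta<2\pi(l+1),\quad l\in\mathbb Z .
\end{equation}
Here $w_l:=g(l\lambda\bmod1)$, the numbers $1,\lambda_1,\dots,\lambda_{2N}$ are rationally independent, and $g$ is an almost everywhere continuous map from $[0,1)^{2N}$ to the unit sphere which carries Lebesgue measure to the uniform distribution.
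\end{enumerate}
\end{thm}

For $g$, one can apply the inverse normal distribution function to each coordinate and normalize. Theorems \ref{thm:iff} and \ref{thm:class} are proved in \ref{app:opt} and \ref{app:class}.

\section{Lie Bracket Approximation of Nonsmooth Extremum Seeking Systems}
Consider $N$ agents with positions $\bar x=(x_1,\dots,x_N)\in\C^N$, filter states $x^e\in\R^N$ and individual maps $f_j:\C^N\to\R$. In this section, the index $j$ refers to complex components. The single-integrator scheme of \cite{DSEJ}, with a general input $u:\R\to\C^N$, reads
\begin{equation}\label{es}
\dot x_j=\sqrt\omega\,\bigl(\alpha_j-\ii g_j(x)\bigr)u_j(\omega t),\qquad
\dot x^e_j=-h_jx_j^e+f_j(\bar x),
\end{equation}
where $g_j(x):=c_j(f_j(\bar x)-h_jx^e_j)$ and $\alpha_j,c_j,h_j>0$. We assume the following.
\begin{enumerate}
\item[B1] The maps $f_j$ are locally Lipschitz.
\item[B2] There is a locally Lipschitz $F$ such that each $f_j-F$ is independent of $x_j$.
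\item[B3] $F(\bar x)\to-\infty$ as $|\bar x|\to\infty$, and $0\in\partial F(\bar x)$ only on the set $\mathcal S_F$ of global maximizers.
\item[B4] The input satisfies A2 and A3, and $\nu=J/2$.
\end{enumerate}
Assumption B4 holds for \eqref{dither}. It also holds for the inputs $u_j=\sqrt{a_j}\,\ee^{\ii a_j\theta}$ with distinct $a_j>0$ used in \cite{DSEJ}. Let $\mathcal E$ be the product of the intervals $[\min_{\mathcal S_F}f_j/h_j,\ \max_{\mathcal S_F}f_j/h_j]$.

Both proofs below use the averaged field $G$ of Lemma \ref{lem:avg}. For a continuous real function $\psi$ on $\C^N$, let $\mathcal G[\psi]\in\C^N$ be $-2\ii$ times the mean of $\psi(U)u$. With $\Lambda(y):=\mathrm{diag}(\alpha_j-\ii g_j(y))$, the position components of $G$ are
\begin{equation}\label{Ges}
G_j(y)=\tfrac12\mathcal G_j[\psi_j],\qquad
\psi_j(\xi):=\frac{c_j}{\eps}\bigl(f_j(\bar y+\eps\Lambda(y)\xi)-f_j(\bar y)\bigr).
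\end{equation}
By B4, we have $\mathcal G[\psi]=\nabla\psi$ for affine $\psi$. For the forms $\varphi=\psi q^\top$ with $q\in\R^{2N}$, the identity \eqref{coh} becomes
\begin{equation}\label{cohes}
\mathcal G[\psi]=\int\nabla\psi\,d\rho .
\end{equation}

\begin{thm}\label{thm:es}
Let B1--B4 hold and let $u$ be coherent. Then $\mathcal S_F\times\mathcal E$ is semi-globally practically uniformly asymptotically stable for \eqref{es}.
\end{thm}
\begin{proof}
A general Lipschitz function has no chain rule along the solutions of \eqref{fil}. We therefore work with the averaged field directly, in three steps.

In the first step, we compute $G$. By Lemma \ref{lem:rho}(b), $\rho$ is absolutely continuous, so \eqref{cohes} extends to Lipschitz $\psi$ by mollification. Since $\Lambda$ is diagonal and invertible, B2 and \eqref{Ges} give
\[
G_j(y)=\frac{c_j}{2}\bigl(\alpha_j+\ii g_j(y)\bigr)P_j(y),\qquad
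P(y):=\int\nabla F(\bar y+\eps\Lambda(y)\xi)\,d\rho(\xi).
\]
On compact sets, $P$ is bounded and $(C/\eps)$-Lipschitz, because $G$ is. Moreover, $\sum_jP_j\cdot G_j\ge\kappa|P|^2$ with $\kappa:=\min_jc_j\alpha_j/2$.

In the second step, we describe the limits of solutions. The function $V(\bar y,\Lambda):=\int F(\bar y+\eps\Lambda\xi)\,d\rho(\xi)$ is $C^1$ in $\bar y$, with gradient $P(y)$ at $\Lambda=\Lambda(y)$. It is $C\eps$-Lipschitz in $\Lambda$ and differs from $F$ by $O(\eps)$. Along the curve $y$ of Lemma \ref{lem:avg}, we thus have $\frac{d}{dt}V(\bar y,\Lambda(y))=P(y)\cdot\dot{\bar y}+O(\eps)$. We apply that lemma with the components of $P(y(\cdot))/C$ as weights. For fixed $s<t$, this gives
\[
F(\bar y(t))-F(\bar y(s))\ge\kappa\int_s^t|P(y(\tau))|^2d\tau-o(1).
\]
Let $z$ be a uniform limit of time translates of solutions as $\omega\to\infty$. The map $\partial F$ is upper semicontinuous with convex values, so all limit points of $P(y(\tau))$ lie in $\partial F(\bar z(\tau))$. Put $\sigma(\bar x):=\mathrm{dist}(0,\partial F(\bar x))$. Fatou's lemma and the filter equation yield
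\begin{equation}\label{limit}
F(\bar z(t))-F(\bar z(s))\ge\kappa\int_s^t\sigma(\bar z)^2d\tau,\qquad
\dot z^e_j=-h_jz_j^e+f_j(\bar z).
\end{equation}

In the third step, we prove stability for the family $\mathcal Z$ of continuous curves satisfying \eqref{limit}. Along them $F$ is nondecreasing, so by B3 the positions are uniformly bounded and $\mathcal S_F$ is uniformly stable. The function $\sigma$ is lower semicontinuous. Hence it has a positive minimum on each compact set $\{F_0\le F\le\max F-\eta\}$, and this set is left for good after a uniformly bounded time. The filters are exponentially stable, and their inputs $f_j(\bar z)/h_j$ approach the intervals defining $\mathcal E$. So $\mathcal S_F\times\mathcal E$ is uniformly stable and uniformly globally attractive for $\mathcal Z$, with uniformly bounded curves. These properties give a global $\mathcal{KL}$ estimate as in \cite[Lemma 4.5]{Kha}. The claim follows from Remark \ref{rem:family}.
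\end{proof}

\begin{thm}\label{thm:esconv}
Let B4 hold, let $\alpha_j=c_j=h_j=1$, and suppose that $u$ is not coherent. Then there is a Lipschitz function $F$ satisfying B3 with $\mathcal S_F=\{0\}$ and the following property. For $f_1=\dots=f_N=F$ and a sequence $\omega_k\to\infty$, the system \eqref{es} has uniformly bounded solutions with $|\bar x(t)|\ge1/2$ for all $t\ge0$.
\end{thm}
\begin{proof}
We find a local pattern which reverses the averaged gradient, turn it into a trap, and place small copies of the trap on a slope.

In the first step, we show that there are a unit vector $e$ and a $\psi\in C_c^\infty$ with
\begin{equation}\label{violate}
e\cdot\mathcal G[\psi]>\sup\partial_e\psi .
\end{equation}
Otherwise, Lemma \ref{lem:hb}(a) gives for each $e$ a measure $\rho_e\ge0$ of mass at most one with $e\cdot\mathcal G[\psi]=\int\partial_e\psi\,d\rho_e$ for all $\psi\in C_c^\infty$. Regard $\mathcal G$ as an $\R^{2N}$-valued measure. Its Fourier transform satisfies $e\cdot\hat{\mathcal G}(k)=-\ii(e\cdot k)\hat\rho_e(k)$. Taking $e\perp k$ shows that $\hat{\mathcal G}(k)$ is a multiple of $k$. Hence $\hat\rho_e(k)$ is the same for all $e$ with $e\cdot k\ne0$, and by continuity all $\rho_e$ coincide. So \eqref{cohes}, and therefore \eqref{coh}, holds on $C_c^\infty$ with a measure of mass at most one. By Lemma \ref{lem:hb}(b), $u$ is coherent, a contradiction.

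In the second step, we build the trap. Let $\xi^\perp:=\xi-(e\cdot\xi)e$, $Q_0(\xi):=|\xi^\perp|^2/2$ and $v:=\mathcal G[Q_0]$. Replacing $(\psi,e)$ by $(-\psi,-e)$ preserves \eqref{violate}, so we may assume $e\cdot v\le0$. Fix $\gamma_0$ strictly between the two sides of \eqref{violate}; then $\gamma_0>0$. For $A>0$, put $\gamma:=\gamma_0-A\,e\cdot v\ge\gamma_0$ and $Q(\xi):=A(v^\perp\cdot\xi-Q_0(\xi))$. Since $\mathcal G[Q_0(\xi+\cdot)]=v+\xi^\perp$, we obtain
\[
H(\xi):=\mathcal G[(\psi+Q)(\xi+\cdot)]-\gamma e=\mathcal G[\psi(\xi+\cdot)]-\gamma_0e-A\xi^\perp .
\]
Consider the cylinder $Z:=\{0\le e\cdot\xi\le b,\ |\xi^\perp|\le\eta\}$. For small $\eta$, we have $e\cdot H>0$ on the face $e\cdot\xi=0$. For large $b$, we have $e\cdot H=-\gamma_0$ on the face $e\cdot\xi=b$. If $A$ is then chosen large, $\xi^\perp\cdot H<0$ on the lateral face. So $H$ points strictly inward on every face.

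In the third step, we define $F$. Take a smooth, compactly supported cutoff $\chi(\xi)=\chi_1(\xi^\perp)\chi_2(e\cdot\xi/L)$ which equals one on $Z+(R+2)\B$. As $\partial_eQ=0$, the function $\varphi:=\psi+\chi Q$ satisfies $\sup\partial_e\varphi<\gamma$ for large $L$. Let $\Psi$, $s_k$ and $p_k$ be given by Lemma \ref{lem:bump} for this $\varphi$, and set
\[
F(\bar x):=-\gamma\max\{|e\cdot\bar x|,|\bar x^\perp|\}+\Psi(\bar x-e).
\]
For large $k_0$, the second term is supported in a ball around $e$ on which the first term equals $-\gamma e\cdot\bar x$. On this ball, $\partial_eF\le\sup\partial_e\varphi-\gamma<0$ almost everywhere. Off the support of the second term, $F$ agrees locally with a concave function whose only critical point is $0$. Hence B3 holds with $\mathcal S_F=\{0\}$.

Finally, let $\eps=s_k$, $x^*:=e+p_k$, and $\xi(t):=(\bar y(t)-x^*)/\eps$ with $y$ from Lemma \ref{lem:avg}. Start with $\xi(0)=0$ and $x_j^e(0)=F(x^*)$. As long as $\xi\in Z+\B$, we have $F(\bar x)=F(x^*)+O(\eps)$, and the filter equation gives $x^e_j=F(x^*)+O(\eps)$. Thus $\Lambda=I+O(\eps)$, and the position part of $G$ is $H(\xi)/2+O(\eps)$ by \eqref{Ges}. Over a time $\eps^{3/2}$, the curve $\xi$ moves by $O(\sqrt\eps)$, and Lemma \ref{lem:avg} yields
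\[
\xi(t+\eps^{3/2})=\xi(t)+\tfrac12\sqrt\eps\,\bigl(H(\xi(t))+o(1)\bigr)
\]
uniformly in $t$. For large $k$, such a step moves away from each nearby face of $Z$ and is too short to reach the others. By induction, $\xi(l\eps^{3/2})\in Z$ for all integers $l\ge0$. So $\bar x$ stays within $O(\eps)$ of $x^*$, and $x^*\to e$.
\end{proof}

\section{Discussion}
\subsection{Periodic Perturbations}
For one agent, the circular input of \cite{DSEJ} is coherent by Theorem \ref{thm:class}(a), so that scheme works for all maps satisfying B1--B3. For $N\ge2$, the matrix $\nu$ has rank $2N\ge4$. By Theorems \ref{thm:class}(b) and \ref{thm:esconv}, no periodic waveform works for all such maps and gains, and incommensurate sinusoids do not either. The input \eqref{dither} does. With it, all agents use one frequency and update their amplitudes and phases once per period from a fixed sequence.

\subsection{Relationship to Other Methods}
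The commutator of two flows corresponds to a square loop, whose winding number has one sign. Theorem \ref{thm:class}(a) thus explains why the set-valued bracket suffices in \cite{RS}. In Section 2, all brackets have the coefficient zero. Hence no pointwise choice of generalized Jacobians in the classical formula is valid for all periodic inputs, even for piecewise linear fields. For $C^1$ fields, convergence of trajectories belongs to the classical theory, see \cite{KJ,SL,Liu}.

\subsection{Scope}
We do not give rates of convergence. Coherence is necessary for the whole class of Lipschitz systems, but a particular system may behave well with other inputs. Also, the potential in Theorem \ref{thm:esconv} is not concave. We do not know whether some periodic input works for all concave potentials when $N\ge2$.

\section{Examples}
\paragraph{Failure for concave maps}
Take \eqref{es} with $N=2$, unit gains, and the inputs $u_1=\ee^{\ii\theta}$ and $u_2=\sqrt2\,\ee^{2\ii\theta}$, which are admissible in \cite{DSEJ}. Let
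\[
f_1=-|x_1|^2,\qquad f_2=-|x_2|^2-|\mathrm{Im}\,x_1|,\qquad F=-|x_1|^2-|x_2|^2 .
\]
The position equations of \eqref{fil} are $\dot z_j=-(1+\ii g_j)z_j$, and the origin is globally asymptotically stable. In \eqref{es}, the first agent has the solution $x_1=-\ii\eps\ee^{\ii\omega t}$, $x_1^e=-\eps^2$. Along it, $y_1=-\ii\eps+O(\eps^3)$ and $\Lambda_{11}=1+O(\eps^2)$. The term $-|\mathrm{Im}\,x_1|$ therefore contributes $-|\cos\theta|$ to $\psi_2(U(\theta))$, up to a constant and $O(\eps^2)$. Now \eqref{Ges} gives
\[
G_2(y)=-(1+\ii g_2)y_2+\ii\frac{2\sqrt2}{3\pi}+O(\eps).
\]
By Lemma \ref{lem:avg}, the second agent leaves the origin with a speed independent of $\omega$. So the origin is not practically stable.

\paragraph{H\"older continuous vector fields}
For $0<\alpha<1$, let $c$ be the odd extension of the Cantor function of a symmetric Cantor set of dimension $\alpha$. It is $\alpha$-H\"older, $c'=0$ almost everywhere, and $c(s)\ge s^\alpha/2$ on $[0,1]$. In the system of Section 2, take $u=(\cos\theta,\sin\theta)^\top$, $\varphi=(0,c(y_1))$ and $y(0)=0$. The bracket vanishes almost everywhere, but $\dot\zeta\ge\frac12\eps^{\alpha-1}|\sin\omega t|^{1+\alpha}$. Thus $\zeta(t)\to\infty$ as $\omega\to\infty$ for every $t>0$.

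\paragraph{The role of A4}
Let $u=\ee^{\ii\theta}$ and $s(t)=(1+t^2)^{-1/2}$. Let $\varphi\in C_c^\infty(\C\setminus\{0\})$ be a scalar form with $\varphi(\xi)v=2(\ii\xi)\cdot v$ near the unit circle. The smooth system
\[
\dot y=-y+\sqrt\omega\,u,\qquad\dot\zeta=\zeta\bigl(-1+\sqrt\omega\,s(t)\varphi(y/s(t))u\bigr)
\]
satisfies A1--A3. Its Lie bracket system is $\dot y=-y$, $\dot\zeta=\zeta(-1+\frac12\curl\varphi(y/s))$. Here $|y|/s$ decays with rate at least $1/2$, so $y/s$ spends a bounded time in the support of $\varphi$. The origin is therefore globally uniformly asymptotically stable. The original system has the solution $y=\sqrt\omega\,\ee^{\ii\omega t}/(1+\ii\omega)$, along which $\dot\zeta=(1+o(1))\zeta$ on $[\sqrt\omega,\sqrt\omega+t_f]$ for every fixed $t_f$. Hence the origin is not practically stable.

\section{Conclusion}
Lie bracket approximation extends to all locally Lipschitz vector fields once the signed areas of the inputs are replaced by the functional $\mu$. The Filippov form of the classical system is valid exactly for coherent inputs. The same condition decides whether the multi-agent scheme solves all nonsmooth problems satisfying B1--B3. For two or more agents it excludes periodic inputs, but an explicit deterministic input satisfies it.

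\appendix
\section{Preliminary Lemmas}
The approximation results concern solutions in a compact set. We multiply the $b_i$ by a smooth cutoff which equals one on a large neighborhood of this set. This preserves A1 and A4. In Lemmas \ref{lem:avg} and \ref{lem:curl} and in \ref{app:approx}, we may thus assume that the $b_i$ are bounded and Lipschitz on $\R\times\R^n$, so that solutions exist on $\R$.

\begin{lemma}\label{lem:cone}
For a smooth form $\Phi$ and $\beta\in\mathcal W_n$, define forms $\Phi_\beta$ and $\Theta$ by
\[
\Phi_\beta(\xi)v:=\tfrac12\langle\beta,\xi\wedge v\rangle,\qquad
\Theta(\xi)v:=\int_0^1\lambda\,\langle\curl\Phi(\lambda\xi)-\beta,\xi\wedge v\rangle\,d\lambda .
\]
Then $\curl\Phi_\beta=\beta$, $\curl\Theta=\curl\Phi-\beta$, $\mu_t(\Phi_\beta)=\langle\beta,\nu(t)\rangle$ and $\mu_t(\Phi)=\langle\beta,\nu(t)\rangle+\mu_t(\Theta)$. In particular,
\[
|\mu_t(\Phi)-\langle\beta,\nu(t)\rangle|\le\tfrac12\sup(|U||u|)\sup_{|\xi|\le R}|\curl\Phi(\xi)-\beta| .
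\]
\end{lemma}
\begin{proof}
The claims about $\Phi_\beta$ follow from the definitions. As in Poincar\'e's lemma, differentiation shows that $\Phi-\Phi_\beta-\Theta$ is the Jacobian of $p(\xi):=\int_0^1\Phi(\lambda\xi)\xi\,d\lambda$. A Jacobian has zero curl. Its mean is zero too, because $p(U)$ is bounded.
\end{proof}

The next lemma uses the usual near-identity transformation of averaging theory in an implicit form, which requires no derivative of $B$. Define
\[
\Phi_{t,y}(\xi):=\frac{B(t,y+\eps B(t,y)\xi)-B(t,y)}{\eps},\qquad
G(t,y):=b_0(t,y)+\mu_t(\Phi_{t,y}).
\]
Both depend on $\eps$. On $R\B$, the forms $\Phi_{t,y}$ vanish at $0$, are $C$-Lipschitz in $\xi$, and are $(C/\eps)$-Lipschitz in $(t,y)$. Hence $G$ is bounded by $C$ and is $(C/\eps)$-Lipschitz.

\begin{lemma}\label{lem:avg}
Let A1--A3 hold. There is a function $\Delta(\eps)\to0$ such that, for small $\eps$, every solution of \eqref{sys} can be written as
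\begin{equation}\label{near}
x(t)=y(t)+\eps B(t,y(t))U(t,\omega t)
\end{equation}
with a $C$-Lipschitz curve $y$, and
\[
\Bigl|\int_s^tw(\tau)\bigl(\dot y(\tau)-G(\tau,y(\tau))\bigr)d\tau\Bigr|\le\Delta(\eps)(t-s)
\]
whenever $t-s\ge\eps^{3/2}$ and $w$ is a $(1/\eps)$-Lipschitz function with $|w|\le1$.
\end{lemma}
\begin{proof}
For small $\eps$, the map $y\mapsto x-\eps B(t,y)U(t,\omega t)$ is a contraction with constant at most $1/2$. So \eqref{near} defines a Lipschitz curve $y$. Almost everywhere, A2 gives $\frac{d}{dt}U(t,\omega t)=\omega u(t,\omega t)+O(1)$, and A1 gives $|\frac{d}{dt}B(t,y(t))|\le C(1+|\dot y|)$. Differentiating \eqref{near}, we get
\[
\dot y=b_0(t,x)+\eps^{-1}\bigl(B(t,x)-B(t,y)\bigr)u(t,\omega t)+O(\eps)(1+|\dot y|).
\]
Since $|x-y|\le C\eps$, it follows that $|\dot y|\le C$ and
\[
\dot y=b_0(t,y)+\Phi_{t,y}(U(t,\omega t))\,u(t,\omega t)+O(\eps).
\]
Up to $O(\eps)$, the integrand in the lemma therefore equals $\Xi(\tau,\omega\tau)$, where
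\[
\Xi(\tau,\theta):=w(\tau)\bigl(\Phi_{\tau,y(\tau)}(U(\tau,\theta))u(\tau,\theta)-\mu_\tau(\Phi_{\tau,y(\tau)})\bigr).
\]
The function $\Xi$ is $(C/\eps)$-Lipschitz in $\tau$. Split $[s,t]$ into intervals with lengths in $[\eps^{3/2},2\eps^{3/2}]$, and freeze the first argument of $\Xi$ on each of them. This changes the integrand by $O(\sqrt\eps)$. What remains are averages of $\Xi(\tau,\cdot)$ over $\theta$-intervals of length at least $\eps^{-1/2}$. By the Arzel\`a--Ascoli theorem, the forms $\Phi_{t,y}$ lie in one compact set of continuous forms on $R\B$. The convergence in A3 is uniform on this set, so these averages tend to zero uniformly.
\end{proof}

\begin{lemma}\label{lem:curl}
There is a constant $C_1$ with the following property. Let $\lambda\ge1$ and $\gamma>C_1\eps\lambda$. Let $K$ be a closed convex set containing $\beta(t,y')$ for almost all $y'\in y+\gamma\B$. Then $\Phi_{t,y}$ is a uniform limit of smooth forms whose curl lies in $K+C_1\gamma\B$ on $\lambda\B$.
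\end{lemma}
\begin{proof}
In the first term of $\Phi_{t,y}$, mollify the outer function $B(t,\cdot)$, and let the radius of the kernel tend to zero. For $|\xi|\le\lambda$ and a small radius, the curl of the resulting form is an average over $y'\in y+\gamma\B$, with a probability density, of the array
\[
\frac{\partial b_j}{\partial x}(t,y')\,b_i(t,y)-\frac{\partial b_i}{\partial x}(t,y')\,b_j(t,y).
\]
This array differs from $\beta(t,y')$ by at most $C|y'-y|$.
\end{proof}

In the remaining lemmas, $u=u(\theta)$ satisfies A2 and A3, and $\Gamma$ is the closure of $U(\R)$.

\begin{lemma}\label{lem:bump}
Let $\varphi\in C_c^\infty(\R^m)$ be a function or a form. Put $s_k:=k^{-3}$, $p_k:=(1/k,0,\dots,0)^\top$ and
\[
\Psi(y):=\sum_{k\ge k_0}s_k\,\varphi\bigl((y-p_k)/s_k\bigr).
\]
For large $k_0$, the map $\Psi$ is Lipschitz and smooth outside the origin, and its derivative takes only values of the derivative of $\varphi$. For each $L>0$ and all large $k$, only the $k$-th term is nonzero on $p_k+Ls_k\B$.

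Suppose that $\varphi$ is a form, and choose $k=k(\omega)$ with $s_{k+1}<\eps\le s_k$. If $y(t)=p_k+\eps U(\omega t)+o(\eps)$ uniformly on $[0,t_f]$, then, uniformly on this interval,
\[
\int_0^t\sqrt\omega\,\Psi(y(\tau))u(\omega\tau)\,d\tau\to t\mu(\varphi)\qquad(\omega\to\infty).
\]
\end{lemma}
\begin{proof}
The $k$-th term is supported within $O(k^{-3})$ of $p_k$, while neighboring centers have a distance of order $k^{-2}$. This gives the first part. Since $s_k/\eps\to1$, we have $\sqrt\omega\,\Psi(y(\tau))=\varphi(U(\omega\tau))+o(1)$, and A3 gives the second part.
\end{proof}

\begin{lemma}\label{lem:rho}
Let the range $E$ of $\nu$ have dimension $r>0$. Let $\rho\ge0$ be a finite measure satisfying \eqref{coh} for all $\varphi\in C_c^\infty$.
\begin{enumerate}[(a)]
\item If a ray $\xi_0+[0,\infty)e$ with $e\in E\setminus\{0\}$ misses $\Gamma$, then $\xi_0\notin\mathrm{supp}\,\rho$.
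\item If $\mathcal N$ is a Borel set with $\mathcal H^r(\mathcal N)=0$, then $\rho(\mathcal N)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\varphi=\psi q^\top$, we have $\langle\curl\varphi,\nu\rangle=\nabla\psi\cdot\nu q$. Hence
\begin{equation}\label{bv}
\Bigl|\int\partial_e\psi\,d\rho\Bigr|\le C|e|\sup_\Gamma|\psi|\qquad(e\in E,\ \psi\in C_c^\infty).
\end{equation}
For (a), take $\psi\ge0$ with $\psi(\xi_0)>0$ and such a small support that $\mathrm{supp}\,\psi+[0,\infty)e$ misses $\Gamma$. By \eqref{bv}, the integral $\int\psi(\xi-\lambda e)\,d\rho(\xi)$ is constant for $\lambda\ge0$. It tends to zero as $\lambda\to\infty$, so it vanishes.

For (b), integrating \eqref{bv} shows that the translate of $\rho$ by $e\in E$ differs from $\rho$ by at most $C|e|$ in total variation. By Fubini's theorem, $\rho(\mathcal N+e)=0$ for almost all $e\in E$. Now let $e\to0$.
\end{proof}

The following separation argument is familiar from the theory of foliation cycles \cite{Sul}.

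\begin{lemma}\label{lem:hb}
\begin{enumerate}[(a)]
\item Let $\mathcal T$ be a linear map from a vector space into $C_0(\R^m)$, and let $\ell$ be a linear functional with $\ell(\varphi)\le\sup\mathcal T\varphi$ for all $\varphi$. Then $\ell(\varphi)=\int\mathcal T\varphi\,d\rho$ for a measure $\rho\ge0$ of mass at most one.
\item If $\mu(\varphi)\le\sup\langle\curl\varphi,\nu\rangle$ for all scalar forms $\varphi\in C_c^\infty$, then $u$ is coherent.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $\ell$ vanishes on the kernel of $\mathcal T$. By the Hahn--Banach theorem, $\mathcal T\varphi\mapsto\ell(\varphi)$ extends to a functional on $C_0$ which is dominated by the supremum. It is positive and has norm at most one, so the Riesz theorem applies.

For (b), if $\nu=0$, then $\mu=0$ and any $\rho$ will do. Otherwise, (a) gives \eqref{coh} on $C_c^\infty$. From every point outside $R\B$, one of two opposite rays misses $R\B$. By Lemma \ref{lem:rho}(a), $\rho$ is supported in $R\B$. Thus \eqref{coh} holds for all smooth forms. Taking $\varphi=\Phi_\beta$ with $\langle\beta,\nu\rangle\ne0$ shows that $\rho$ has mass one.
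\end{proof}

\section{Proof of Theorem \ref{thm:approx}}\label{app:approx}
Suppose first that A4(b) holds. Then \eqref{inc} is a differential equation $\dot z=f(t,z)$ with $f$ Lipschitz in $z$. Apply Lemma \ref{lem:curl} with $\lambda=R$, $\gamma=2C_1R\eps$ and a ball $K$ of radius $C\gamma$ around $\beta(t,y)$. With Lemma \ref{lem:cone}, this gives $|G-f|\le C\eps$. By Lemma \ref{lem:avg},
\[
x(t)=x(t_0)+\int_{t_0}^tf(\tau,x(\tau))\,d\tau+O(\Delta(\eps)+\eps)
\]
on $[t_0,t_1]$, and Gronwall's lemma proves the claim.

Now let A4(a) hold, and suppose that the claim fails. Then there are $\omega_k\to\infty$ and solutions $x_k$ on intervals $I_k$ of length at most $t_f$, with values in $\mathcal C$, which are not within $D$ of any solution of \eqref{inc}. Let $y_k$ and $G_k$ be the corresponding curves and fields of Lemma \ref{lem:avg}. Both $G_k$ and \eqref{inc} are periodic in $t$. After translating $x_k$ and $y_k$ by multiples of the period, we may assume that all $I_k$ lie in one compact interval $I$. Along a subsequence, $y_k$ and hence $x_k$ converge uniformly on $I$ to a Lipschitz curve $z$. It suffices to show that $z$ solves \eqref{inc}.

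Fix $t\in I$ and $\delta\in(0,1/R]$, and put $K:=\mathcal B(t,z(t))$. By the definition of $\mathcal B$, there is a $\gamma$ with $0<C_1\gamma\le\delta/2$ such that $\beta(t,y')\in K+\frac\delta2\B$ for almost all $y'\in z(t)+2\gamma\B$. For large $k$, Lemma \ref{lem:curl} with $\lambda=1/\delta$ gives
\[
v_k(t):=G_k(t,y_k(t))\in b_0(t,y_k(t))+M_t^\delta(K).
\]
The compact sets $M^\delta_t(K)$ decrease to $M_t(K)$. Hence, for every $t$, the distance from $v_k(t)$ to the convex set $b_0(t,z(t))+M_t(\mathcal B(t,z(t)))$ tends to zero.

The functions $v_k$ are uniformly bounded, and $\int_s^tv_k\to z(t)-z(s)$ by Lemma \ref{lem:avg}. So $v_k\to\dot z$ weakly in $L^2(I)$. By Mazur's lemma, convex combinations of the tails of $(v_k)$ converge to $\dot z$ almost everywhere. Thus $z$ solves \eqref{inc}, a contradiction. \qed

\section{Proof of Theorem \ref{thm:stab}}\label{app:stab}
We follow the argument of \cite{MA,DSEJ}. Let $\vartheta$ be as in Definition \ref{def:uas}, where we may assume $\vartheta(s,0)\ge s$. Given $\delta$ and $\eta$, choose $\gamma\in(0,\min\{\delta,\eta\}]$ with $\vartheta(\gamma,0)\le\eta/2$, and $t_f>0$ with $\vartheta(\delta,t_f)\le\gamma/2$. Then choose $D>0$ with $\delta+D<\delta_0$ and
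\[
\vartheta(s+D,\tau)+D\le\vartheta(s,\tau)+\gamma/2\qquad\text{on }[0,\delta]\times[0,t_f].
\]
Take $\omega_0$ from Theorem \ref{thm:approx} for $\mathcal C:=\{d\le\vartheta(\delta,0)+\gamma\}$, $D$ and $t_f$.

Let $\omega>\omega_0$ and $d(x(t_0))\le\delta$. As long as $t\le t_0+t_f$ and $x$ has not left $\mathcal C$, we obtain
\[
d(x(t))\le\vartheta(d(x(t_0)),t-t_0)+\gamma/2 .
\]
So $x$ cannot reach the boundary of $\mathcal C$. The estimate therefore holds on all of $[t_0,t_0+t_f]$, and $d(x(t_0+t_f))\le\gamma\le\delta$. By repetition, $d(x(t_0+lt_f))\le\gamma$ for all integers $l\ge1$, and $d(x(t))\le\vartheta(\gamma,0)+\gamma/2\le\eta$ for $t\ge t_0+t_f$. \qed

\begin{remk}\label{rem:family}
For time-invariant data, we can translate each $I_k$ in \ref{app:approx} to start at $0$. The two proofs then use only that the limit $z$ belongs to the family of comparison curves. Hence both theorems hold with \eqref{inc} replaced by any family $\mathcal Z$ which is closed under restriction and time translation and contains all uniform limits of translates of solutions as $\omega\to\infty$.
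\end{remk}

\section{Proofs of Theorems \ref{thm:opt} and \ref{thm:iff}}\label{app:opt}
\begin{proof}[Proof of Theorem \ref{thm:opt}]
Fix $\beta\in K$ and a small $\delta>0$. Choose a smooth form $\Phi$ with $|\mu(\Phi)-v|<\eta$ and $\curl\Phi\in K+\delta\B$ on $\delta^{-1}\B$. The form $\Theta$ of Lemma \ref{lem:cone} satisfies $|\Theta(\xi)|\le C|\xi|$ on this ball, with $C$ independent of $\delta$. Take a smooth cutoff $\chi$ with values in $[0,1]$, equal to one on $R\B$ and supported in $\delta^{-1}\B$, such that $|\xi||\nabla\chi(\xi)|\le2/\ln(1/(\delta R))$. For $\varphi:=\chi\Theta$ and small $\delta$, we have everywhere
\[
\beta+\curl\varphi=\chi\curl\Phi+(1-\chi)\beta+O\bigl(1/\ln(1/(\delta R))\bigr)\in K+\eta\B .
\]
With $\Psi$ from Lemma \ref{lem:bump}, consider
\[
\dot y=\sqrt\omega\,u,\qquad\dot\zeta=\sqrt\omega\,(\Phi_\beta(y)+\Psi(y))u .
\]
Its brackets are $(0,\beta+\curl\Psi)$, which lie in $\{0\}\times(K+\eta\B)$. The solution starting at $(p_{k(\omega)},0)$ has $y=p_k+\eps U(\omega t)\to0$. Since $\Phi_\beta$ is linear, Lemmas \ref{lem:cone} and \ref{lem:bump} give $\zeta(t)\to t(\langle\beta,\nu\rangle+\mu(\varphi))=t\mu(\Phi)$.
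\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
If (a) holds and $\mathrm{supp}\,\rho\subseteq\delta^{-1}\B$, then \eqref{coh} gives $M^\delta(K)\subseteq\langle K+\delta\B,\nu\rangle$. With \eqref{sandwich}, this proves (b). Clearly (b) implies (c), and (c) implies (d).

Suppose that (a) fails. By Lemma \ref{lem:hb}(b), there are a scalar form $\varphi\in C_c^\infty$ and a number $\kappa$ with
\[
\sup\langle\curl\varphi,\nu\rangle<\kappa<\mu(\varphi).
\]
With $\Psi$ from Lemma \ref{lem:bump}, consider the system
\[
\dot y=-|y|^4y+\sqrt\omega\,u,\qquad\dot\zeta=\zeta\bigl(-\kappa+\sqrt\omega\,\Psi(y)u\bigr)
\]
on $\R^m\times\R$. Its brackets are $(0,\zeta\curl\Psi(y))$. Every solution of \eqref{fil} thus satisfies $\dot y=-|y|^4y$ and $\dot\zeta=a(t)\zeta$ with $a(t)\le\sup\langle\curl\varphi,\nu\rangle-\kappa<0$. So the origin is globally uniformly asymptotically stable for \eqref{fil}.

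Now start the oscillating system at $y(0)=p_{k(\omega)}$. The drift of $y$ is $O(k^{-5})$ while $|y|\le3/k$, and $k^{-5}=o(\eps)$. Hence $y=p_k+\eps U(\omega t)+o(\eps)$ on bounded intervals. By Lemma \ref{lem:bump},
\[
\zeta(t)\to\zeta(0)\,\ee^{(\mu(\varphi)-\kappa)t}\qquad(\omega\to\infty).
\]
For every $\zeta(0)>0$ and all large $\omega$, the solution therefore leaves the unit ball. Since $p_k\to0$, statement (d) fails.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{app:class}
(a) For a closed rectifiable planar curve, the winding number is integrable, and the integral of a smooth form along the curve equals $\int W\curl\Phi\,d\xi$; see \cite{CV}. Thus $\mu(\Phi)=\frac1T\int W\curl\Phi\,d\xi$. As $W$ vanishes outside $R\B$, we get $M(K)\subseteq\nu^+K-\nu^-K$. Conversely, every smooth $K$-valued function on $\R^2$ is a curl. For $\beta^\pm\in K$, such functions converge almost everywhere to the function which equals $\beta^+$ on $\{W>0\}$ and $\beta^-$ elsewhere. This gives equality.

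Finally, $\nu_{12}=\nu^+-\nu^-$. If $\nu^+\nu^-=0$, then Theorem \ref{thm:iff}(b) holds. Otherwise it fails for $K=[0,1]$.

(b) Suppose that $\mathcal H^{r-1}(\Gamma)=0$. Then $\rho(\Gamma)=0$ by Lemma \ref{lem:rho}(b). Let $\xi_0\notin\Gamma$. The radial projection from $\xi_0$ to the unit sphere of $E$ is Lipschitz on $\Gamma\cap(\xi_0+E)$, so its image is $\mathcal H^{r-1}$-null. Hence some ray from $\xi_0$ with direction in $E$ misses $\Gamma$, and $\xi_0\notin\mathrm{supp}\,\rho$ by Lemma \ref{lem:rho}(a). It follows that $\rho=0$, a contradiction.

For a periodic input, $\Gamma$ has finite length. For the sinusoids, $r=2N$, and $\Gamma$ lies in a torus of dimension $N<2N-1$.

(c) If $u$ is coherent and $A$ is a matrix, then $Au$ is coherent, with the matrix $A\nu A^\top$ and the image of $\rho$ under $A$. Every skew-symmetric matrix has the form $AJA^\top$ for some $N$. It is therefore enough to show that \eqref{dither} without the factor $\sqrt N$ is coherent with $\nu=J/(2N)$.

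This input integrates to zero over each period, so A2 holds. By Weyl's theorem \cite{KN}, the averages of a Riemann integrable function of $l\lambda\bmod1$ over blocks of consecutive $l$ converge to its integral, uniformly in the position of the block. Hence A3 holds, and $\mu$ is obtained by averaging one period over a uniformly distributed unit vector $w$. Let $\mathbb E$ denote this average.

For $\theta\in[0,2\pi]$, put $a(\theta):=2\sin(\theta/2)$ and $w':=\ee^{\ii\theta/2}w$, which is again uniformly distributed. Then
\[
U=aw',\qquad u=\cos(\theta/2)\,w'+\tfrac a2\,\ii w' .
\]
The contribution of the first term of $u$ cancels under $\theta\mapsto2\pi-\theta$. Let $\rho_a$ be the uniform distribution on the ball $a\B$. The divergence theorem gives
\[
\mathbb E\bigl[\varphi(aw')\,\ii w'\bigr]=\frac{a}{2N}\int\langle\curl\varphi,J\rangle\,d\rho_a .
\]
Consequently,
\[
\mu(\varphi)=\int\Bigl\langle\curl\varphi,\frac{J}{2N}\Bigr\rangle d\rho,\qquad
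\rho:=\frac1{2\pi}\int_0^{2\pi}\frac{a(\theta)^2}{2}\,\rho_{a(\theta)}\,d\theta .
\]
The mean of $a^2$ is $2$, so $\rho$ is a probability measure. Taking $\varphi=\Phi_\beta$ shows that $\nu=J/(2N)$. \qed

\end{document}
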